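# The conformal equivalence theorem for $L(R)$ gravity without the condition $L'L''\neq0$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We remove the hypothesis $L'L''\ne0$ from the equivalence theorem between a Lagrangian $L(R)$ and Einstein gravity with a scalar field. For every smooth $L$, every nontrivial $C^4$ vacuum solution obeys the equivalence outside countably many hypersurfaces. We determine exactly which values of $R$ with $L'L''=0$ such a solution can take. Ground states with $L'\ne0=L''$ are rigid: for instance, every asymptotically flat vacuum solution of $R+R^3$ gravity is Ricci-flat. We also count the smooth developments of Cauchy data on which $L'\neq0=L''$. For $R+R^3$, each closed Einstein data set has exactly two, and joining them shows that $C^4$ cannot be lowered to $C^{3,1}$. No symmetry or analyticity is assumed.

## 1 Introduction

For a gravitational Lagrangian $L=L(R)$, the substitution
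$$\psi=\ln|2L'|,\qquad \tilde g_{ij}=e^\psi g_{ij}\tag{1}$$
turns the vacuum equations into Einstein's equations with a minimally coupled scalar field, provided that $L'L''\ne0$. This is the theorem of SCHMIDT (1987), which extends results of BICKNELL (1974) and WHITT (1984). See also TEYSSANDIER and TOURRENC (1983), BARROW and COTSAKIS (1988) and MAEDA (1989).

The proviso fails in simple cases. Every cubic Lagrangian has an inflection point, and for $R+R^3$ it lies at flat space. For analytic nonlinear $L$ the exceptional *values* of $R$ are discrete. It does not follow that the set of exceptional *points*
$$S=\{L'(R)L''(R)=0\}$$
is small, since $R$ obeys a wave equation, and a nonconstant solution of a wave equation can be constant on an open set.

MAGNANO and SOKOŁOWSKI (1994) describe solutions as scalar field solutions matched along critical surfaces. We know of no proof that $S$ must be this thin. OLMO (2007) observed that a scalar representation needs only the invertibility of $L'$. BRONNIKOV and CHERNAKOVA (2005) found when a static, spherically symmetric solution passes through $L'=0$. GLAVAN and VOKROUHLICKÝ (2026) showed that the Hamiltonian constraints degenerate at $L'=0$ and at $L''=0$, and studied Friedman models crossing $L'=0$. At a ground state with $L'\ne0=L''$, the *linearized* theory has no scalar mode, cf. SCHMIDT (1987) and PANTOJA (2026).

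Here we treat the full equations without symmetry. Section 3 proves nonlinear rigidity of these ground states, with unique continuation from a single point. Section 4 finds the possible behaviour of a solution on $S$. Section 5 solves the Cauchy problem on a hypersurface where $L'\ne0=L''$. Section 6 combines these results into the equivalence theorem for arbitrary $L$.

## 2 The field equation

We use the signature $(+,-,-,-)$ and the conventions of SCHMIDT (1987). Let $L$ be any $C^\infty$ function on an open interval. A *solution* is a connected four-manifold $M$ with a $C^4$ metric satisfying
$$L'R_{ij}-\tfrac12Lg_{ij}+g_{ij}\Box L'-L'_{;ij}=0 .\tag{2}$$
Put $F=L'(R)$ and $P(s)=(2L(s)-sL'(s))/3$. The trace of (2) is
$$\Box F=L''\,\Box R+L'''\,R_{;k}R^{;k}=P(R),\tag{3}$$
and (2) is equivalent to
$$F_{;ij}=F\left(R_{ij}-\tfrac13Rg_{ij}\right)+\tfrac16Lg_{ij}.\tag{4}$$

We call a solution *trivial* if $R$ is constant or if $L(R)\equiv L'(R)\equiv0$. For analytic $L\not\equiv0$, this just means that $R$ is constant. If $R\equiv r$ and $L'(r)\ne0$, then $P(r)=0$ and $R_{ij}=rg_{ij}/4$. These are the nondegenerate ground states.

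On an interval where $L'\ne0$ we may assume $L'>0$, as $L$ and $-L$ give the same equation. Define
$$\psi(s)=\ln 2L',\qquad V(s)=\frac{L-sL'}{4L'^2},\qquad w(s)=\frac{P}{2L'^2},$$
so that $dV=-\frac32w\,d\psi$. For a metric $\tilde g$ and a function $s$, consider
$$\tilde R_{ij}=\tfrac32\psi_{;i}\psi_{;j}-V(s)\tilde g_{ij},\qquad \tilde\Box\psi=w(s),\qquad \psi=\psi(s).\tag{5}$$
With $g=e^{-\psi}\tilde g$ and $F=L'(s)$, the conformal transformation rules give
$$\tilde R_{ij}-\tfrac32\psi_{;i}\psi_{;j}=R_{ij}-\frac{F_{;ij}}F-\frac{\Box F}{2F}g_{ij},\qquad \tilde\Box\psi=\frac{\Box F}{2F^2}.$$
Hence (5) says that $\Box F=P(s)$ and $FR_{ij}-F_{;ij}=(sF/3-L(s)/6)g_{ij}$. Taking the trace gives $R=s$. Thus (5) is equivalent to (2) together with $s=R$.

Where also $L''\ne0$, the map $s\mapsto\psi$ can be inverted smoothly. Then (5) is Einstein's theory with a scalar field in the potential $V(\psi)$, which is the classical theorem.

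## 3 The ground states with $L''=0$

### 3.1 An inequality

Let $|\cdot|$ be the Euclidean norm of an array of coordinate components. A *$\Theta$-ball* is a closed coordinate ball of radius $\delta\le1$ on which $|g^{ij}|$, $|\partial_kg^{ij}|$ and $|\Gamma^k_{ij}|$ are at most $\Theta$.

GLAESER (1963) bounded the squared gradient of a nonnegative $C^2$ function by a multiple of the function. We adapt his argument to a function that may change sign.

**Lemma 1.** *On a $\Theta$-ball with centre $q$ and radius $\delta$, let $Z\in C^2$ and $\alpha\in C^0$ satisfy*
$$g^{ij}\partial_iZ\,\partial_jZ=\alpha Z .\tag{6}$$
*Suppose that, for some $\mu>0$, $|\partial^2Z|\le\mu$ and $|\alpha|>4\Theta\mu$ on the ball, and $|\partial Z(q)|\le\mu\delta$. Then $Z(q)=0$.*

*Proof.* On the ball, $|\partial Z|\le2\mu$. At an interior zero of $Z$, the product $\alpha Z$ is differentiable with derivative $\alpha\,\partial Z$. Differentiating (6) there gives
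$$|\alpha||\partial Z|\le\Theta|\partial Z|^2+2\Theta\mu|\partial Z|\le4\Theta\mu|\partial Z| .$$
So every interior zero of $Z$ is a critical point.

Suppose $Z(q)\ne0$. Reversing the signs of $Z$ and $\alpha$ if necessary, let $Z(q)>0$. By (6), $d=|\partial Z(q)|>0$. Put
$$\varphi(\tau)=Z\big(q-\tau\,\partial Z(q)/d\big),\qquad 0\le\tau\le d/\mu\le\delta .$$
For $\tau<d/\mu$ we have $\varphi'\le-d+\mu\tau<0$. These points are not critical, so $\varphi$ has no zero there. Therefore
$$0\le\varphi(d/\mu)\le Z(q)-\frac{d^2}{2\mu}.$$
Now (6) gives $|\alpha(q)|Z(q)\le\Theta d^2\le2\Theta\mu Z(q)$, a contradiction. ∎

### 3.2 Rigidity

Let $L'(r)\ne0$ and $L''(r)=P(r)=0$. Put $Z=R-r$, and write $L''(R)=Z\rho(Z)$ and $P(R)=Z\chi(Z)$ with smooth $\rho$ and $\chi$. Since $3P'=L'-sL''$,
$$\rho(0)=L'''(r),\qquad \chi(0)=L'(r)/3\ne0 .$$
Equation (3) becomes
$$L'''(R)\,Z_{;k}Z^{;k}=Z\,\big(\chi(Z)-\rho(Z)\Box Z\big).\tag{7}$$

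**Lemma 2.** *There is $\epsilon=\epsilon(L,r,\Theta)>0$ with the following property. If a solution has $|Z|\le\epsilon$, $|\partial Z|\le\epsilon\delta$ and $|\partial^2Z|\le\epsilon$ on a $\Theta$-ball of radius $\delta$, then $Z=0$ at the centre.*

*Proof.* We have $|\Box Z|\le(\Theta+\Theta^2)\epsilon$. For small $\epsilon$, therefore, $|\chi-\rho\Box Z|\ge|\chi(0)|/2$ on the ball.

If $L'''(r)\ne0$, then (6) holds with the continuous function
$$\alpha=(\chi-\rho\Box Z)/L'''(R).\tag{8}$$
For small $\epsilon$ we get $|\alpha|\ge|\chi(0)|/(4|L'''(r)|)>4\Theta\epsilon$, and Lemma 1 applies with $\mu=\epsilon$.

If $L'''(r)=0$, then $|L'''(R)|\le C|Z|$. Equation (7) gives $|\chi(0)||Z|/2\le C\Theta\epsilon^2|Z|$, so $Z=0$ for small $\epsilon$. ∎

**Theorem 1.** *Let $L'(r)\ne0=L''(r)$. A solution satisfies $R_{ij}=rg_{ij}/4$ on all of $M$ in each of the following cases.*

1. *$R-r$ and its first and second derivatives vanish at one point.*
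2. *$P(r)=0$, and $|R-r|$, $|\partial R|$ and $|\partial^2R|$ are at most $\epsilon(L,r,\Theta)/2$ on one $\Theta$-ball of radius 1.*

*Proof.* 1. The set where $Z$, $\partial Z$ and $\partial^2Z$ vanish is closed and nonempty. Let $q$ belong to it. Equation (3) at $q$ gives $P(r)=0$.

Choose a $\Theta$-ball about $q$. Inside it choose a concentric ball of radius $2\delta$ on which $|Z|,|\partial^2Z|\le\epsilon/2$. There $|\partial Z|\le\epsilon\delta$. Lemma 2 now applies to each ball of radius $\delta$ whose centre is within distance $\delta$ of $q$, so $Z=0$ near $q$. The set is therefore also open, and $R\equiv r$.

2. Lemma 2 with $\delta=1/2$ gives $Z=0$ on the concentric ball of radius $1/2$. Now apply case 1. ∎

Call a solution *asymptotically flat* if it contains a sequence of coordinate unit balls on which $g_{ij}\to\eta_{ij}$ in $C^4$. No rate of decay is required.

**Corollary 1.** *If $L(0)=L''(0)=0$ and $L'(0)\ne0$, every asymptotically flat solution is Ricci-flat.*

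This is case 2 with $r=0$. Unlike the no-hair theorem of MIGNEMI and WILTSHIRE (1992) for polynomial Lagrangians with a quadratic term, it needs no staticity, spherical symmetry or horizon. The proof that $R\equiv0$ used only (3), so it remains valid with trace-free matter such as a Maxwell field.

## 4 The exceptional values

At $L'=0$ we use an argument familiar from static potentials, cf. FISCHER and MARSDEN (1975). CATINO, MASTROLIA and MONTICELLI (2026) apply it to the Riemannian functional $\int R^2$.

**Lemma 3.** *If $F$, $dF$ and $L(R)$ vanish at one point of a solution, they vanish everywhere.*

*Proof.* Along any smooth curve, (4) and the identity $d(L(R))=F\,dR$ give a linear homogeneous system of ordinary differential equations for $(F,F_{;i},L(R))$. Its coefficients are continuous, and $M$ is connected. ∎

We distinguish four types of values $r$. All entries are evaluated at $r$.

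| Type | $L'$ | $L''$ | $L'''$ | $L''''$ | $P$ |
|---|---|---|---|---|---|
| A | $0$ | $\ne0$ | any | any | any |
| B | $\ne0$ | $0$ | $\ne0$ | any | $\ne0$ |
| C | $\ne0$ | $0$ | $\ne0$ | any | $0$ |
| D | $\ne0$ | $0$ | $0$ | $\ne0$ | $0$ |

**Proposition 1.** *Let $q\in S$ be a point of a nontrivial solution. Then $r=R(q)$ has one of these types, and the following holds at $q$.*

- *Type A: $F_{;ij}=L(r)g_{ij}/6$. If $dR=0$, then $L(r)\ne0$.*
- *Type B: $R_{;k}R^{;k}=P(r)/L'''(r)$.*
- *Type C: $R_{;k}R^{;k}=0$. If $dR=0$, there is a nonzero self-adjoint projection $\Pi$ such that*
$$R^{;i}{}_{;j}=\frac{\kappa}{2+\operatorname{rank}\Pi}\,\Pi^i{}_j,\qquad \kappa=\frac{L'(r)}{3L'''(r)} .\tag{9}$$
- *Type D: $R_{;k}R^{;k}=L'(r)/(3L''''(r))$.*

*In every case, $R_{;i}$ and $R_{;ij}$ do not both vanish at $q$.*

*Proof.* Let $L'(r)=0$. Then (4) gives $F_{;ij}=L(r)g_{ij}/6$ at $q$. Suppose also $L''(r)=0$. Then $dF=0$ at $q$, and $F_{;ij}=L'''(r)R_{;i}R_{;j}$ has rank at most one. This forces $L(r)=0$, and the solution is trivial by Lemma 3. So $r$ has type A. If $dR=0$, Lemma 3 gives $L(r)\ne0$, and hence $L''(r)R_{;ij}=F_{;ij}\ne0$.

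Now let $L'(r)\ne0=L''(r)$. At $q$, equation (3) reads
$$L'''(r)R_{;k}R^{;k}=P(r).$$
If $P(r)\ne0$, this gives type B and its formula.

Suppose $P(r)=0\ne L'''(r)$, which is type C. Then $R_{;k}R^{;k}=0$ at $q$. Near $q$, (6) holds with $\alpha$ from (8). Assume $dR=0$ at $q$, and let $\mathcal H$ be the endomorphism $R^{;i}{}_{;j}(q)$. Comparing the quadratic terms of (6) at $q$ gives
$$\mathcal H^2=\tfrac12\alpha_0\mathcal H,\qquad \alpha_0=\alpha(q)=\kappa-\operatorname{tr}\mathcal H .$$
If $\alpha_0=0$, then $\mathcal H$ is nilpotent and so traceless, which gives $\alpha_0=\kappa\ne0$. Thus $\alpha_0\ne0$, and $\Pi=2\mathcal H/\alpha_0$ is a self-adjoint projection. Its trace is its rank, so $\alpha_0=2\kappa/(2+\operatorname{rank}\Pi)$. This proves (9). Theorem 1 excludes $\Pi=0$.

Finally let $P(r)=L'''(r)=0$. Write $L'''(R)=Z\rho_1(Z)$, where $\rho_1(0)=L''''(r)$. Then (7) becomes
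$$Z\,\big(\rho_1Z_{;k}Z^{;k}+\rho\Box Z-\chi\big)=0 .$$
The bracket is continuous. If it were nonzero at $q$, then $Z$ would vanish near $q$, and the solution would be trivial by Theorem 1. As $\rho(0)=0$, we obtain $L''''(r)R_{;k}R^{;k}=\chi(0)\ne0$. This is type D. ∎

## 5 The Cauchy problem at $L''=0$

### 5.1 A Fuchsian lemma

A smooth field is *flat* if all its derivatives vanish at $t=0$. The next lemma is of a standard kind, cf. RENDALL (2000). The method of starting at times $\tau\to0$ is that of BEYER and LEFLOCH (2010) and AMES et al. (2012).

**Lemma 4.** *Let $X$ be a time-dependent section of a vector bundle, with metric and compatible connection $\nabla$, over a closed three-manifold $\Sigma$. Consider*
$$A^0\partial_tX+A^a\nabla_aX=t^{-1}\Phi+f(t,x).\tag{10}$$
*Let $A^0$, $A^a$ and $\Phi$ be smooth functions of $(t,x,X)$ near $t=0$, $X=0$. Let $A^0$ and $A^a$ be symmetric, $A^0>0$, $\Phi(t,x,0)=0$, and let $f$ be flat. Then (10) has exactly one flat solution near $t=0$.*

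*Proof.* The form of (10) is preserved by $t\to-t$, so consider $0\le t\le1$. For small $\tau>0$, let $X^\tau$ be the solution that vanishes at $t=\tau$. It persists as long as $\|X^\tau\|_{H^3}$ stays below a fixed small $\eta$, cf. TAYLOR (2011, ch. 16).

Under this bound, $X^\tau$ is bounded in $C^1(\Sigma)$ and $|\partial_tX^\tau|\le C/t$. Put
$$E_m^2=\sum_{j\le m}\int_\Sigma\langle A^0\nabla^jX^\tau,\nabla^jX^\tau\rangle .$$
The usual energy estimate, with Moser's inequalities, gives for every $m\ge3$
$$\dot E_m\le C_mt^{-1}E_m+C_m\|f\|_{H^m},$$
where $C_m$ does not depend on $\tau$. Since $f$ is flat,
$$E_m(t)\le C_m\int_0^t(t/t')^{C_m}\|f(t')\|_{H^m}\,dt'\le C_{m,N}\,t^N\qquad\text{for all }N .$$
For $m=3$, this keeps $\|X^\tau\|_{H^3}\le\eta/2$ up to a time $T$ independent of $\tau$. By (10), all time derivatives obey bounds of the same form. The Arzelà–Ascoli theorem gives a limit on $(0,T]\times\Sigma$ along a sequence $\tau\to0$, and this limit is a flat solution.

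The $L^2$ energy $E$ of the difference of two flat solutions obeys $\dot E\le CE/t$. So $t^{-C}E$ is nonincreasing and tends to $0$ as $t\to0$. Hence $E=0$. ∎

### 5.2 The number of developments

Let $L'(r)\ne0=L''(r)$. Let $\Sigma$ be a closed connected three-manifold with a smooth Riemannian metric $\gamma$ and a smooth symmetric tensor $K$.

A *development* is a smooth solution containing $\Sigma$ as a spacelike hypersurface with a chosen unit normal, induced metric $-\gamma$, second fundamental form $K$, and $R=r$ on $\Sigma$. Two developments are identified if they are isometric near $\Sigma$ by a map fixing $\Sigma$ pointwise and preserving the normal.

**Theorem 2.** *A development can exist only if*
$$\operatorname{Scal}(\gamma)+(\operatorname{tr}K)^2-|K|^2=2\Lambda_r,\qquad \operatorname{div}K=d\operatorname{tr}K,\tag{11}$$
*where $\Lambda_r=(L(r)-rL'(r))/(2L'(r))$. If (11) holds, there is one trivial development when $P(r)=0$, and none otherwise. The number of nontrivial developments is*

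- *two, for type B with $P(r)/L'''(r)>0$;*
- *one, for type C;*
- *two, for type D with $L'(r)/L''''(r)>0$;*
- *zero in all other cases.*

*Proof.* Multiply $L$ by a constant so that $L'(r)=1/2$. On $\Sigma$ we then have $\psi=0$ and $d\psi=0$. So $\tilde g$ has the same data $(\gamma,K)$ as $g$, and the constraints of (5) are (11). Trivial developments require $P(r)=0$ and are Einstein spaces, for which existence and uniqueness are classical. By Proposition 1, it remains to count the nontrivial developments for types B, C and D.

*Step 1: the leading term.* The function $\psi(s)$ vanishes at $r$ to order $n=2$ or $n=3$. Choose an increasing smooth coordinate $z$ near $r$ on the $s$-axis such that $\psi=\sigma z^n$, $\sigma=\pm1$. With $u=z^n$ and $W=\sigma w$, the system (5) reads
$$\tilde R_{ij}=\tfrac32u_{;i}u_{;j}-V(z)\tilde g_{ij},\qquad \tilde\Box u=W(z)=cz^\ell+O(z^{\ell+1}),\tag{12}$$
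where $c\ne0$. The sign of $c$ is that of $P/L'''$ for type B, and that of $L'/L''''$ for type D.

Let $t$ vanish on $\Sigma$ and have normal derivative 1. In a nontrivial development, $z=t^\nu y$ with $y$ smooth and nowhere zero on $\Sigma$. For types B and D this holds with $\nu=1$, since $dR\ne0$. For type C, the gradient of $R$ is both normal to $\Sigma$ and null, so it vanishes, and (9) gives $\nu=2$. With $p=n\nu$ the exponents are:

| Type | $n$ | $\ell$ | $\nu$ | $p$ |
|---|---|---|---|---|
| B | 2 | 0 | 1 | 2 |
| C | 2 | 1 | 2 | 4 |
| D | 3 | 1 | 1 | 3 |

In each case $p-2=\ell\nu\le\nu$. The coefficient of $t^{p-2}$ in the scalar equation gives, for $y_0=y|_\Sigma$,
$$p(p-1)\,y_0^{\,n-\ell}=c .\tag{13}$$
So $y_0$ is constant, and (13) has exactly as many real roots as the theorem asserts. Different roots belong to different developments. We show that each root belongs to exactly one.

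*Step 2: the gauge.* On $\mathbb R\times\Sigma$, let $D$ be the connection of $dt^2-\gamma$, with Christoffel symbols $\hat\Gamma$. Put $G^k=\tilde g^{ij}(\tilde\Gamma^k_{ij}-\hat\Gamma^k_{ij})$. At $t=0$ prescribe $\tilde g=dt^2-\gamma$, and fix $\partial_t\tilde g$ by $K$ and $G^k=0$. The wave gauge reduction of (12) has the form
$$\tilde g^{ij}D_iD_j\tilde g=Q(x,\tilde g,D\tilde g,Du,z),\qquad \tilde g^{ij}D_iD_ju=G^kD_ku+W(z),\tag{14}$$
with $Q$ smooth.

We use two standard facts, cf. HAWKING and ELLIS (1973, ch. 7). First, every smooth development can be put into this gauge near $\Sigma$, by solving a wave map equation on the given metric $\tilde g$. Second, a smooth solution of (14) with these data has $G^k=0$, and so solves (12). Indeed, the stress tensor is conserved because $\tilde\Box u=W$ and $dV=-\frac32W\,du$. The Bianchi identity then gives a linear homogeneous wave equation for $G^k$, whose data vanish by (11). Neither argument requires $z$ to be a smooth function of $u$.

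*Step 3: the Taylor series.* Insert $\tilde g=\sum g_jt^j$ and $y=\sum y_jt^j$ into (14). Here $g_0$, $g_1$ and $y_0$ are known.

For $j\ge2$, the coefficient of $t^{j-2}$ in the first equation expresses $j(j-1)g_j$ through coefficients of lower index and their spatial derivatives. For $j\ge1$, the coefficient of $t^{p-2+j}$ in the second equation, together with (13), expresses
$$\big[n(p+j)(p+j-1)-\ell\,p(p-1)\big]\,y_0^{\,n-1}\,y_j$$
through $g_0,\dots,g_j$, $y_0,\dots,y_{j-1}$ and their spatial derivatives. The bracket is positive. Hence $y_1,g_2,y_2,g_3,\dots$ are determined uniquely.

By Borel's lemma, there are smooth $g_*$ and $y_*$ with these Taylor series. They solve (14) up to a flat error.

*Step 4: the remainder.* Put $v=u-t^py_*^n$ and $U=(\tilde g-g_*,v)$, and define
$$X=(X_0,X_1,X_2)=t^{-p}\,(U,\;t\partial_tU,\;t\nabla U),$$
where $\nabla$ is the spatial part of $D$. Then
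$$z=t^\nu y_*\big(1+t^{-p}v/y_*^n\big)^{1/n}\tag{15}$$
is a smooth function of $(t,x,X)$ near $t=0$, $X=0$.

Write $O(X)$ for any smooth function of $(t,x,X)$ that vanishes at $X=0$. Then
$$U=t^pO(X),\qquad DU=t^{p-1}O(X),\qquad z-t^\nu y_*=t^\nu O(X).$$
Since $\nu\ge p-2$, the system (14) says that $\tilde g^{ij}D_iD_jU$ equals $t^{p-2}O(X)$ plus a given flat term. With spatial indices $a,b$, this becomes
$$
\begin{aligned}
\partial_tX_0&=t^{-1}(X_1-pX_0),\\
\tilde g^{tt}\partial_tX_1+2\tilde g^{ta}\nabla_aX_1+\tilde g^{ab}\nabla_aX_{2b}&=t^{-1}O(X)+f,\\
-\tilde g^{ab}\partial_tX_{2b}+\tilde g^{ab}\nabla_bX_1&=t^{-1}(p-1)\,\tilde g^{ab}X_{2b},
\end{aligned}
$$
with $f$ flat. Near $t=0$, both $\tilde g^{tt}$ and $-\tilde g^{ab}$ are positive definite. Lemma 4 therefore gives a unique flat solution $X$.

Set $U=t^pX_0$. The first line gives $\partial_tU=t^{p-1}X_1$. By the third line, $t^{p-1}X_2-\nabla U$ is independent of $t$, and so vanishes. Thus $U$ and (15) define a smooth solution of (14), and hence a development.

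Conversely, take any development with the given $y_0$ and put it into wave gauge. It has the Taylor series of Step 3, so its $X$ is flat. By Lemma 4 it coincides with the development just constructed. ∎

### 5.3 The differentiability class

Equation (2) makes classical sense as soon as $g$ and $L'(R)$ are $C^2$. The following shows why we required $g\in C^4$.

**Corollary 2.** *Let $r$ have type C and let (11) hold. There is a $C^{3,1}$ metric near $\Sigma$, with $L'(R)\in C^{3,1}$, that satisfies (2), equals the Einstein development for $t\le0$, and has $R\ne r$ for small $t>0$.*

*Proof.* Put both developments into the gauge of Step 2. The Einstein one, $g^E$, solves (14) with $z=0$. For the other one, $z=O(t^2)$, so $u_{;i}u_{;j}$ and $V(z)-V(0)$ are $O(t^6)$. The recursion of Step 3 gives $\tilde g-g^E=O(t^8)$. Since $\psi=O(t^4)$, it follows that $g-g^E=O(t^4)$ and $L'(R)-L'(r)=O(t^4)$. Take $g^E$ for $t\le0$ and $g$ for $t\ge0$. ∎

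## 6 The unrestricted equivalence

**Theorem 3.** *Let $L$ be any smooth function.*

1. *For every nontrivial solution, $S$ is closed and lies in a countable union of $C^1$ hypersurfaces. So $M\setminus S$ is open, dense and of full measure. On each of its components, (1) gives a solution of Einstein's equations with a minimally coupled scalar field, whose potential is the $V(\psi)$ of one interval of $\{L'L''\ne0\}$.*
2. *Conversely, a $C^4$ metric that arises in this way on an open dense set satisfies (2).*
3. *A value $r$ with $L'(r)L''(r)=0$ is taken by the curvature scalar of some nontrivial solution if and only if it has type A, B, C or D.*

*If $L$ has a value of type C, statement 1 fails for $C^{3,1}$ metrics.*

*Proof.* 1. A value of type A–D is an isolated zero of $L'L''$. By Proposition 1, the closed set $S$ therefore coincides near each of its points with a level set of $R$. The part of $S$ where $dR\ne0$ is a hypersurface. At any other point of $S$, some $\partial_i\partial_jR$ is nonzero. Near that point, all critical points of $R$ lie in the $C^1$ hypersurface $\{\partial_iR=0\}$. Countably many such neighbourhoods suffice.

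On a component of $M\setminus S$, the values of $R$ lie in one interval of $\{L'L''\ne0\}$, and Section 2 applies.

2. The left side of (2) is continuous and vanishes on a dense set.

3. Necessity is Proposition 1. We construct a solution for each type.

For type A, invert $F=L'(s)$ near $s=r$. Take $ds^2=dt^2-a(t)^2d\mathbf x^2$ with $h=\dot a/a$, and solve the regular system
$$\dot h=-\tfrac16s-2h^2,\qquad \ddot F+3h\dot F=P(s),$$
with $F(0)=0$, $\dot F(0)=1$ and $h(0)=L(r)/6$. The first equation says $R=s$, and the second is (3). The $00$-component of (2) is
$$\mathcal C=3Fh^2+3h\dot F+\tfrac12(sF-L).$$
It obeys $\dot{\mathcal C}=-4h\,\mathcal C$ and $\mathcal C(0)=0$. So (2) holds, and the solution is nontrivial.

For types B, C and D, take a flat torus $\mathbb R^3/\mathbb Z^3$ and a constant diagonal $K$ with $K_1K_2+K_1K_3+K_2K_3=\Lambda_r$. Theorem 2 gives a nontrivial solution, unless $r$ has type B or D and the ratio in that theorem is negative.

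In the remaining case put $L^-(s)=L(-s)$. A metric $g'$ satisfies (2) for $L^-$ exactly when $-g'$ satisfies it for $L$. For $L^-$, the value $-r$ has the same type and a positive ratio, so Theorem 2 gives a nontrivial development. By uniqueness for the given $y_0$, it inherits the translations and reflections of the torus. It therefore has the form $dt^2-\sum a_i(t)^2dx_i^2$.

For diagonal metrics depending only on $t$, the field equations do not depend on the signs in front of the $a_i^2$. Hence
$$a_1^2dx_1^2-dt^2-a_2^2dx_2^2-a_3^2dx_3^2$$
is a nontrivial solution for $L$, with $R=r$ at $t=0$.

The last assertion is Corollary 2, where $S$ contains the region $t\le0$. ∎

*Examples.* 1. For $L=R^N$ with an integer $N\ge3$, the value $0$ has none of the four types. The curvature scalar of a solution vanishes either everywhere or nowhere.

2. Let $L$ equal the Einstein Lagrangian on an interval and be arbitrary elsewhere. A solution whose curvature scalar lies in this interval at one point is an Einstein space everywhere.

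3. Let $L=R/2+\beta R^2+\lambda R^3/12$ with $\lambda>0$ and $\beta<0$, the model of SCHMIDT (1987). Its inflection point is $r=-4\beta/\lambda$, where
$$L'(r)=\frac12-\frac{4\beta^2}\lambda,\qquad \frac{P(r)}{L'''(r)}=-\frac{4\beta}{3\lambda^2}\Big(1-\frac{8\beta^2}{3\lambda}\Big).$$

- If $\beta^2=\lambda/8$, then $L'(r)=L''(r)=0\ne L(r)$, and no solution takes the value $r$.
- For the other values with $\beta^2<3\lambda/8$, it is taken only on spacelike hypersurfaces. Each closed data set obeying (11) has two developments.
- If $\beta^2=3\lambda/8$, the case that Schmidt set aside, then $r$ is his ground state $R_+$. It has type C and is rigid by Theorem 1.
- If $\beta^2>3\lambda/8$, it is taken only on timelike hypersurfaces. This explains why his Friedman models with $\beta\ll-\sqrt\lambda$ cannot cross $L''=0$.

4. For $L=R/2+\lambda R^3/12$ with $\lambda\ne0$, the value $r=0$ has type C. Every asymptotically flat solution is Ricci-flat, so the Birkhoff, positive mass and black hole uniqueness theorems of Einstein's vacuum theory carry over to these solutions. Yet every closed vacuum data set of Einstein's theory has exactly one further smooth development with $R=0$ on $\Sigma$. By (9), its curvature scalar at proper time $t$ from $\Sigma$ is
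$$R=\frac{t^2}{18\lambda}+O(t^3).$$

## References

AMES, E., BEYER, F., ISENBERG, J., LEFLOCH, P. G.: 2012, arXiv:1205.2166.

BARROW, J. D., COTSAKIS, S.: 1988, Phys. Lett. B **214**, 515.

BEYER, F., LEFLOCH, P. G.: 2010, arXiv:1004.4885.

BICKNELL, G.: 1974, J. Phys. A **7**, 1061.

BRONNIKOV, K. A., CHERNAKOVA, M. S.: 2005, arXiv:gr-qc/0503025.

CATINO, G., MASTROLIA, P., MONTICELLI, D. D.: 2026, arXiv:2611.16712.

FISCHER, A. E., MARSDEN, J. E.: 1975, Duke Math. J. **42**, 519.

GLAESER, G.: 1963, Ann. Inst. Fourier **13**, no. 2, 203.

GLAVAN, D., VOKROUHLICKÝ, D. M. J.: 2026, arXiv:2606.11453.

HAWKING, S. W., ELLIS, G. F. R.: 1973, *The Large Scale Structure of Space-Time*, Cambridge University Press.

MAEDA, K.: 1989, Phys. Rev. D **39**, 3159.

MAGNANO, G., SOKOŁOWSKI, L. M.: 1994, Phys. Rev. D **50**, 5039; arXiv:gr-qc/9312008.

MIGNEMI, S., WILTSHIRE, D. L.: 1992, Phys. Rev. D **46**, 1475; arXiv:hep-th/9202031.

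OLMO, G. J.: 2007, Phys. Rev. D **75**, 023511.

PANTOJA, A.: 2026, arXiv:2611.00413.

RENDALL, A. D.: 2000, Class. Quant. Grav. **17**, 3305.

SCHMIDT, H.-J.: 1987, Astron. Nachr. **308**, 183 (reprinted on arXiv, June 2001).

TAYLOR, M. E.: 2011, *Partial Differential Equations III*, 2nd ed., Springer.

TEYSSANDIER, P., TOURRENC, P.: 1983, J. Math. Phys. **24**, 2793.

WHITT, B.: 1984, Phys. Lett. B **145**, 176.
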